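# Spin-wave theory for Kac-type quantum spin systems, uniformly in the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manai and Warzel computed, up to $o(1)$, the spectral gap of Hamiltonians that are polynomials in the total spin. We prove that their formula remains valid for interactions of large but finite range $r$, in every dimension $\nu$ and uniformly in the volume. The error is $r^{-\nu}(\log r)^p$, which is optimal up to the logarithm. This follows from a general theorem on the low-energy spectrum that needs no permutation symmetry, translation invariance, weak coupling or sign condition. The theorem also gives the spin-wave formula for the gap of lattice models at large spin, uniformly in the volume.

## 1. Results

### 1.1 What was known

Let $P$ be a real polynomial on $\mathbb R^3$ with the following property.

**(P)** $P$ has a unique minimiser $m_0$ on the closed unit ball, and $|m_0|=1$. Moreover $g:=|\nabla P(m_0)|>0$ and $(g+\kappa_1)(g+\kappa_2)>0$, where $\kappa_1,\kappa_2$ are the eigenvalues of the Hessian at $m_0$ restricted to $m_0^\perp$.

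Manai and Warzel [1, Theorems 1.2 and 2.3] proved that the Weyl-ordered operator $L\,P(L^{-1}\sum_{j=1}^L\sigma_j)$ has a unique ground state for large $L$. Its gap is $\gamma_P+o(1)$, where
$$\gamma_P=2\min\Big\{g,\sqrt{(g+\kappa_1)(g+\kappa_2)}\Big\}.$$
They also found the low-lying spectrum up to $o(1)$. Their proof uses conservation of the total spin. At the end of their Section 2 they raise the question of models that become semiclassical only in a Kac limit.

The closest other results I know are these.

- Expansions to all orders exist for trapped mean-field bosons [2] and for Toeplitz operators on a fixed phase space [3].
- Dereziński and Napiórkowski [4] justify the Bogoliubov spectrum of a Bose gas in a growing box, whose size is limited in terms of the density.
- Matte and Møller [5] obtain dimension-independent semiclassical spectra for Witten Laplacians and certain Schrödinger operators with strictly convex potentials.
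- Without permutation symmetry, bosonic comparisons give gap lower bounds for the Heisenberg antiferromagnet on dense bipartite expanders, in the singlet sector [6], and for a weakly coupled all-to-all pairing model [7].
- Yarotsky [8] proves a volume-independent gap for relatively bounded perturbations of classical lattice models.

None of these gives the gap of a Kac spin model when the volume tends to infinity at fixed range.

### 1.2 What is new

Let $r\le L$ be positive integers and put a qubit on each site of $\mathbb T=(\mathbb Z/L\mathbb Z)^\nu$. Let $w$ be a probability distribution on $\mathbb T$, supported in $|i|_\infty\le r$, with $w\le C_wr^{-\nu}$. Using Weyl ordering, set
$$H=\sum_{i\in\mathbb T}P\Big(\sum_jw(i-j)\sigma_j\Big),\qquad \omega(k)=2\sqrt{(g+\kappa_1|\hat w(k)|^2)(g+\kappa_2|\hat w(k)|^2)},$$
where $\hat w(k)=\sum_jw(j)e^{-ik\cdot j}$ and $k$ runs over the dual torus.

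**Theorem 1.** Assume (P) and fix $\Delta>0$. There are $p,r_0$, depending only on $P,\nu,C_w,\Delta$, such that for all $L\ge r\ge r_0$ the ground state of $H$ is unique and
$$|\operatorname{gap}H-\gamma_P|\le r^{-\nu}(\log r)^p .$$
Moreover, consider the set of excitation energies of $H$ and the set of finite sums of the $\omega(k)$, with repetitions allowed. Every point of either set below $\Delta$ lies within $r^{-\nu/2}(\log r)^p$ of the other set.

The gap formula of [1] is the case $\nu=1$, $L=r$, $w=1/L$.

The power $r^{-\nu}$ is optimal. For $P=-m_3-m_3^2$ we have $\gamma_P=6$, while one spin flip costs exactly $6-4\sum_j w(j)^2\le6-4(2r+1)^{-\nu}$.

We now state the general result. Let $\Lambda$ be a discrete $\nu$-dimensional torus of any side length, with the sup-distance. Its points are called *cells*, and distances are measured in cells. Each cell contains at most $n$ spins, each with Hilbert space $\mathbb C^{d+1}$ and orthonormal basis $|0\rangle,\dots,|d\rangle$. Cells may be empty, so all finite subsets of $\mathbb Z^\nu$ are covered.

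Fix $J>0$ and $k_0\ge2$. Call $\sum_Xh_X$ *admissible* if each $h_X$ is self-adjoint, acts on the set $X$ of spins, and satisfies
$$\|h_X\|\le Jn^{1-|X|},\qquad h_X=0\ \text{ unless }|X|\le k_0\text{ and }\operatorname{diam}X\le k_0 .$$
Let $\Omega=\bigotimes_i|0\rangle$. For $\alpha=(i,a)$ with $1\le a\le d$, put $b_\alpha=|0\rangle\langle a|_i$, and let $N=\sum_\alpha b_\alpha^*b_\alpha$.

We study $H=H_0+n^{-1}H_1$ with $H_0,H_1$ admissible. The only further hypothesis concerns product states.

**(C)** There is $c>0$ such that $\langle\phi,H_0\phi\rangle-\langle\Omega,H_0\Omega\rangle\ge c\langle\phi,N\phi\rangle$ for every unit product vector $\phi$.

For $\phi\propto\bigotimes_i(|0\rangle+\sum_az_{ia}|a\rangle)$, the left side of (C) has second-order Taylor polynomial
$$\mathsf q(z)=z^*\mathsf Az+\operatorname{Re}(z^*\mathsf B\bar z)\ge c|z|^2,\qquad \mathsf A=\mathsf A^*,\quad\mathsf B=\mathsf B^T.$$
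Write $z=(\xi+i\pi)/\sqrt2$ and $\mathsf q=\frac12(\xi,\pi)\cdot\mathbb M(\xi,\pi)$, and let $\mathbb J$ be the standard symplectic matrix. The *spin-wave frequencies* $c\le\omega_1\le\omega_2\le\cdots$ are the positive eigenvalues of $\mathbb M^{1/2}i\mathbb J\mathbb M^{1/2}$. Let $E_0\le E_1\le\cdots$ be the eigenvalues of $H$. Both lists count multiplicities.

**Theorem 2.** Assume (C) and fix $\eta\in(0,c]$ and $\Delta>0$. There are $p,n_0$, depending only on $\nu,d,k_0,J,c,\eta,\Delta$, such that the following holds for $n\ge n_0$ and every $\Lambda$.

(a) The ground state is unique. For every $j\geq1$ with $\omega_j\le2\omega_1-\eta$, in particular for $j=1$,
$$|E_j-E_0-\omega_j|\le n^{-1}(\log n)^p .$$

(b) Let $T$ be the Hermitian matrix of Lemma 6, whose eigenvalues are the $\omega_j$. Let $0=\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $H_T=\sum T_{\alpha\beta}b_\alpha^*b_\beta$. If $\min(E_j-E_0,\lambda_j)\le\Delta$, then
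$$|E_j-E_0-\lambda_j|\le n^{-1/2}(\log n)^p,$$
and $E_j-E_0$ lies within the same distance of a finite sum of frequencies.

**Corollary 3 (large spin).** Put a spin $\mathbf S_x$ of size $S$ at each $x\in\Lambda$. Let $\mathcal E=\sum_xP_x$, where the $P_x$ are real polynomials in $(m_y)_{|y-x|\le k_0}$ with uniformly bounded degrees and coefficients. Suppose that, for some $m^*\in(\mathbb S^2)^\Lambda$,
$$\mathcal E(m)-\mathcal E(m^*)\ge c\sum_x|m_x-m_x^*|^2\quad\text{on }(\mathbb S^2)^\Lambda.$$
Then for $S\ge S_0$ the Weyl-ordered operator $2S\,\mathcal E(\mathbf S/S)$ has a unique ground state. Its gap is within $S^{-1}(\log S)^p$ of the lowest spin-wave frequency of $\mathcal E$ at $m^*$. Here $S_0,p$ do not depend on $\Lambda$.

In the corollary, the frequencies are defined as above by regarding each $m_x$ as the Bloch vector of a qubit.

**Method and credit.** A Bogoliubov approximation has an error proportional to the volume, so it cannot be used directly in the min–max principle. We implement the Bogoliubov transformation by a finite-range spin unitary (Section 3). The result is a positive operator annihilating $\Omega$, plus a locally small perturbation (Section 4). A Newton iteration then removes the perturbation (Section 5).

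Localisation in the excitation number is used as in [9]. Step 1 of Lemma 5 is a product-state approximation of the kind proved in [10]. Proposition 9 is a quantitative relative of [8], and its proof follows the strategy of iterated local block-diagonalisation and relative bounds of [11]. These ingredients are all proved below in the form needed.

## 2. Local estimates

Constants $C,\mu,c_1,\dots$ are positive and depend only on the parameters of Theorem 2, and $n$ is large. Put $\varepsilon=n^{-1/2}$. We write $\tilde O(\delta)$ for a quantity bounded by $\delta(\log n)^p$ with such a constant $p$.

We write $\langle O\rangle=\langle\Omega,O\Omega\rangle$. The spectral projections of $N$ are $\Pi_m,\Pi_{\le m},\Pi_{>m}$. For a set $Y$ of cells, $N_Y$ counts the excitations in $Y$. A vector $u$ is *supported in* $Y$ if $N_{\Lambda\setminus Y}u=0$. In that case $|u\rangle\langle\Omega|_Y$ is the rank-one operator on $Y$, tensored with the identity outside $Y$. Balls are denoted $B(x,R)$.

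A *monomial* on a nonempty set $X$ of spins is a product over $i\in X$ of factors $b_{ia}$, $b_{ia}^*$ or $b_{ia}^*b_{ia'}$. Its *degree* is the number of symbols $b,b^*$. An admissible operator is a constant plus a combination of monomials with coefficients at most $Cn^{1-|X|}$. We drop the constants from $H_0,H_1$. By (C), $H_0$ has no terms of degree one. We write $O_Z$ for the sum of the terms of $O$ lying inside a set $Z$ of cells.

Call a self-adjoint combination of monomials *regular* if all of them have degree at least two, $|X|\le k_0$, and coefficient at most $Cn^{1-|X|}e^{-\mu\operatorname{diam}X}$. Thus $H_0$ is regular.

Introduce bosonic modes $a_\alpha$, with number operator also called $N$. Identify the spin space with the range of the projection $Q$ onto states with at most one boson per spin, and put $Q^\perp=1-Q$. Let $O^{[m]}$ be the degree-$m$ part of $O$ with $b$ replaced by $a$. Then $O=\sum_mQO^{[m]}Q$. The operator $H_0^{[2]}$ is the normal-ordered quantisation of $\mathsf q$.

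**Lemma 4.** Let $O$ be regular and supported on $M\ge1$ cells. With constants independent of $M$:

1. $\|O^{[m]}(N+1)^{-m/2}\|\le CMn^{1-m/2}$. This also holds for degree-one terms with bounded coefficients.
2. $\pm O\le C(N+M)$ and $\pm O^{[2]}\le C(N+M)$.
3. $\|Q^\perp O^{[2]}Q(N+1)^{-1}\|\le C\varepsilon$.
4. $\|(N+M)^se^{itO}(N+M)^{-s}\|\le C_s$ for real $s$ and $|t|\le1$. The same holds for $O^{[2]}$.

*Proof.* Fix the number $l$ of spins in a monomial, their cells (forming a set $Y$), and the type of each factor. Suppose $l'$ factors have type $b^*b$, so that $m=l+l'$. The kernel of the resulting bosonic piece $O'$ is block diagonal in these $l'$ spins. Each block has at most $n^{l-l'}$ entries, so the kernel has operator norm at most $Cn^{1-m/2}e^{-\mu\operatorname{diam}Y}$. The standard number estimate gives
$$\|O'(N_Y+1)^{-m/2}\|\le Cn^{1-m/2}e^{-\mu\operatorname{diam}Y}.$$
Summing proves (1).

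On the spin space $N_Y\le k_0n$, and $O'$ changes $N_Y$ by at most $k_0$. Hence $QO'Q$ is form bounded by $Ce^{-\mu\operatorname{diam}Y}(N_Y+1)$. For $m=2$ this holds without $Q$. Summing proves (2).

For (3), the single-spin part of $O^{[2]}$ commutes with $Q$. Let $O''$ be the rest. Then $\ell_{ia}=[a_{ia},O'']$ is linear in the modes of spins other than $i$, with coefficient vector of norm at most $C\varepsilon$. For $\psi=Q\psi$,
$$\|Q^\perp O''\psi\|^2\le\sum_{i,a,a'}\|a_{ia}a_{ia'}O''\psi\|^2=\sum_{i,a,a'}\|(\ell_{ia}a_{ia'}+\ell_{ia'}a_{ia})\psi\|^2\le C\varepsilon^2\|N\psi\|^2 .$$

For (4), the blocks $\Pi_{j'}O\Pi_j$ vanish for $|j-j'|>k_0$ and have norm at most $C(j+M)$ by (2). Conjugation by $(N+M)^s$ multiplies them by $1+O_s((j+M)^{-1})$. So it changes $O$ by an operator of norm at most $C_s$, and Gronwall's inequality applies. The same argument works for $O^{[2]}$ on Schwartz space, which its unitary group preserves. ∎

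**Lemma 5.** If $Z$ has $M=\tilde O(1)$ cells, then $H_Z\ge\frac c2N_Z-CM$ for large $n$. The constant $C$ does not depend on the exponent in $\tilde O(1)$.

*Proof.* We work on $Z$. Since $\|n^{-1}H_{1,Z}\|\le CM$, it suffices to treat $H_{0,Z}$.

*Step 1: $H_{0,Z}\ge cN-CM\sqrt n$.* The operator $O=H_{0,Z}-cN$ has nonnegative expectation in product states. Let $\psi$ be a ground state of $O$, with energy $E$. Choose a unit product vector whose overlap $\lambda>0$ with $\psi$ has maximal modulus. For this step only, rotate each spin so that this vector is $\Omega$, and expand again:
$$O\Omega=\langle O\rangle\Omega+\sum_{s=1}^{k_0}\sum_{\alpha_1,\dots,\alpha_s}c_{\alpha_1\dots\alpha_s}b_{\alpha_1}^*\cdots b_{\alpha_s}^*\Omega,\qquad|c_{\alpha_1\dots\alpha_s}|\le Cn^{1-s}.$$

Fix $\phi=b_{\alpha_1}^*\cdots b_{\alpha_{s-1}}^*\Omega$ and a unit vector $z$ on the modes of the other spins. The product vector $\prod_i(1+t\sum_az_{ia}b_{ia}^*)\phi$ has norm at most $e^{|t|^2/2}$. Maximality and Cauchy's estimate on $|t|=1$ give
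$$\Big|\Big\langle\psi,\sum_\alpha z_\alpha b_\alpha^*\phi\Big\rangle\Big|\le\sqrt e\,\lambda .$$
For $s\ge2$ there are at most $CMn^{s-1}$ relevant choices of $\phi$, and the coefficient vector in the last index has norm at most $Cn^{3/2-s}$. For $s=1$ that norm is at most $C\sqrt{Mn}$. Pairing the expansion with $\psi$ gives $|E-\langle O\rangle|\lambda\le CM\sqrt n\,\lambda$. Since $\langle O\rangle\ge0$, Step 1 follows.

*Step 2: $H_{0,Z}^{[2]}\ge\frac{3c}4N-CM$.* Restrict $\mathsf A,\mathsf B$ to $Z$. Put $\mathsf A'=\mathsf A-\frac{3c}4\ge\frac c4$ and $\mathsf C=\mathsf B^*\mathsf A'^{-1}\mathsf B$. The bound $\mathsf q\ge c|z|^2$ implies
$$\begin{pmatrix}\mathsf A'&\mathsf B\\ \mathsf B^*&\mathsf A'^T\end{pmatrix}\ge0,$$
so $\mathsf C\le\mathsf A'^T$. With $\gamma_\alpha=a_\alpha+\sum_\beta(\mathsf A'^{-1}\mathsf B)_{\alpha\beta}a_\beta^*$ we get
$$0\le\tfrac12\sum\mathsf A'_{\alpha\beta}\gamma_\alpha^*\gamma_\beta\le H_{0,Z}^{[2]}-\tfrac{3c}4N+\tfrac12\operatorname{Tr}\mathsf C .$$
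Finally $\operatorname{Tr}\mathsf C\le\frac4c\|\mathsf B\|_{HS}^2\le CM$.

*Step 3.* Put $n_1=n^{3/4}$. On states with $N\ge n_1$, the claim follows from Step 1. On states with $N\le2n_1$ it follows from Step 2, because Lemma 4(1) bounds the terms of degree at least three by $CMn^{-1/8}(N+1)$.

Choose smooth functions $f_1,f_2$ of $N/n_1$, supported in these two regions, with $f_1^2+f_2^2=1$. The $(j,j')$ block of $H_{0,Z}-\sum_lf_lH_{0,Z}f_l$ is
$$\tfrac12\sum_l\big(f_l(j/n_1)-f_l(j'/n_1)\big)^2\,\Pi_jH_{0,Z}\Pi_{j'}.$$
It vanishes unless $|j-j'|\le k_0$ and $j\le 2n_1+k_0$. By Lemma 4(2) the total error has norm at most $C(n_1+M)/n_1^2\le1$. ∎

## 3. A finite-range Bogoliubov transformation

Let $\mathcal K$ denote the matrices with entries bounded by $Cn^{-1}e^{-\mu\operatorname{dist}(\alpha,\beta)}$. Let $\mathcal A$ denote the matrices $D+K$, where $K\in\mathcal K$ and $D$ is bounded and block diagonal in the spin index. Allowing the constants to change, $\mathcal A$ is an algebra and $\mathcal K$ is an ideal. We use the following fact.

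$(*)$ Suppose $D$ and $D+K$ are self-adjoint with spectra in a fixed compact interval, and $f$ is analytic near that interval. Then $f(D+K)-f(D)\in\mathcal K$.

To see this, let $\mathcal R_0,\mathcal R$ be the resolvents of $D$ and $D+K$ on a contour around the interval. Conjugation by $e^{\mu'\operatorname{dist}(\cdot,x)}$ changes $D+K$ by $O(\mu')$ in norm. Hence the blocks of $\mathcal R$ between cells decay exponentially in operator norm (the Combes–Thomas argument). Now use
$$\mathcal R-\mathcal R_0=\mathcal R_0(K+K\mathcal RK)\mathcal R_0.$$
A row or column of $K$, restricted to one cell, has norm at most $C\varepsilon e^{-\mu\operatorname{dist}}$. So the right side lies in $\mathcal K$, and Cauchy's formula gives $(*)$.

Write $a=(\xi+i\pi)/\sqrt2$ with position and momentum operators $\xi,\pi$.

**Lemma 6.** There are $\theta\in(0,\pi/2)$ and real symmetric $S_1,S_2\in\mathcal K$ such that $\mathbb W_0=e^{i\xi\cdot S_2\xi/2}e^{-i\theta N}e^{i\xi\cdot S_1\xi/2}$ satisfies
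$$\mathbb W_0^*H_0^{[2]}\mathbb W_0=\text{const}+\sum T_{\alpha\beta}a_\alpha^*a_\beta .$$
The Hermitian matrix $T$ lies in $\mathcal A$ and has eigenvalues $\omega_j$.

*Proof.* We have $c\le\mathbb M\le C$. By Williamson's normal form, the ground state of $H_0^{[2]}$ is a Gaussian $\exp(i\xi\cdot\Xi\xi/2)$, with $\Xi=\Xi_1+i\Xi_2$ symmetric and $\Xi_2>0$. Twice its covariance matrix is
$$\Gamma=\mathbb M^{-1/2}\big(\mathbb M^{1/2}\mathbb J^T\mathbb M\mathbb J\mathbb M^{1/2}\big)^{1/2}\mathbb M^{-1/2},$$
and $\Gamma_{\xi\xi}=\Xi_2^{-1}$, $\Gamma_{\pi\xi}=\Xi_1\Xi_2^{-1}$.

The single-spin part of $\mathbb M$ lies between $c$ and $C$ and commutes with $\mathbb J$. For that part the displayed formula gives the identity. Thus $(*)$ yields $\Gamma-1\in\mathcal K$. Also $C^{-1}\le\Gamma\le C$. Hence $\Xi_1,\ \Xi_2-1\in\mathcal K$ and $C^{-1}\le\Xi_2\le C$.

The vacuum has $\Xi=i$. The operator $e^{i\xi\cdot S\xi/2}$ sends $\Xi$ to $\Xi+S$. Up to a phase, $e^{-i\theta N}$ sends $\Xi$ to
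$$\Phi(\Xi)=(\Xi\cos\theta-\sin\theta)(\cos\theta+\Xi\sin\theta)^{-1}.$$
For real symmetric $S$,
$$\operatorname{Im}\Phi(i+S)=\big((\cos\theta+S\sin\theta)^2+\sin^2\theta\big)^{-1}.$$
Fix a constant $\theta$ with $2\sin^2\theta\le\min(1,\|\Xi_2\|^{-1})$, and set
$$S_1=\frac{(\Xi_2^{-1}-\sin^2\theta)^{1/2}-\cos\theta}{\sin\theta},\qquad S_2=\Xi_1-\operatorname{Re}\Phi(i+S_1).$$
Both lie in $\mathcal K$ by $(*)$, and $\mathbb W_0\Omega$ is the ground state.

The conjugated Hamiltonian is therefore quadratic with eigenvector $\Omega$, so it has no pairing terms. The symplectic matrix of $\mathbb W_0$ lies in $\mathcal A$, so $T\in\mathcal A$. Symplectic maps preserve the frequencies. ∎

Delete from $S_1,S_2$ the entries within one spin and the entries at distance greater than $\rho=\lceil C\log n\rceil$. This changes the matrices by $O(1/n)$ in norm. Call the results $S_1',S_2'$ and the corresponding unitary $\mathbb W$. Then
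$$\mathbb W^*H_0^{[2]}\mathbb W=\text{const}+\sum T'_{\alpha\beta}a_\alpha^*a_\beta+\tfrac12\sum(\mathsf B'_{\alpha\beta}a_\alpha^*a_\beta^*+\text{h.c.}),\qquad\|T'-T\|+\|\mathsf B'\|\le C/n.\tag{1}$$
Both $T'$ and $\mathsf B'$ have range at most $R:=4\rho+2k_0$.

To imitate $\mathbb W$ on spins, identify $|0\rangle,\dots,|d\rangle$ with real orthonormal functions $f_0=1,f_1,\dots,f_d$ on a uniform probability space with $d+1$ points. Let $X_{ia}$ be multiplication by $f_a/\sqrt2$ on spin $i$. These operators all commute, and $X_{ia}-(b_{ia}+b_{ia}^*)/\sqrt2$ is a combination of the $b_{ia'}^*b_{ia''}$. Set
$$G_l=\tfrac12\sum(S_l')_{\alpha\beta}X_\alpha X_\beta,\qquad W=e^{iG_2}e^{-i\theta N}e^{iG_1}.$$
Each $G_l$ is regular, and $G_l^{[2]}=\xi\cdot S_l'\xi/2$.

The terms $X_\alpha X_\beta$ commute, so conjugation by $W$ enlarges supports by at most $2\rho$. If $Z$ contains the enlarged support, we may replace $W$ by the unitary $W_Z$ built from $G_{l,Z}$ and $N_Z$. The same holds for $\mathbb W$.

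Define the form norm $\|O\|_{\rm f}=\|(N+1)^{-1/2}O(N+1)^{-1/2}\|$.

**Lemma 7.** We have $W^*HW=\text{const}+H_{T'}+\sum_xe_x$, with $e_x$ self-adjoint and supported in $B(x,R)$. For some constant $s$,
$$\|e_x\|_{\rm f}=\tilde O(1),\qquad\|e_x(N+1)^{-s}\|=\tilde O(\varepsilon),\qquad|\langle e_x\rangle|+\|\Pi_1e_x\Pi_1\|=\tilde O(\varepsilon^2).$$

*Proof.* Assign each monomial of $H$, together with its adjoint, to a cell that it meets. This gives $H=\sum_xh_x$. Let $\mathbb h_x$ be the corresponding part of $H_0^{[2]}$.

Work on the Fock space of $Z=B(x,R)$, which has $\tilde O(1)$ cells. Extend spin operators by zero on the range of $Q^\perp$. Say that $O$ has *size* $\delta$ if for each $s\ge0$ there is a constant $s'$ such that $\|(N+1)^sO(N+1)^{-s'}\|=\tilde O(\delta)$, and likewise for $O^*$. Sizes multiply under products. "Even" and "odd" refer to conjugation by $(-1)^N$.

Call a spin operator $O$ and a Fock operator $\mathbb O$ *matched* if:

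- both have size 1, and $\mathbb O$ is even;
- $[Q,\mathbb O]$ has size $\varepsilon$;
- $O-Q\mathbb OQ$ is an odd operator of size $\varepsilon$ plus an operator of size $\varepsilon^2$.

By Lemma 4(1) and (3), the pairs $(h_x,\mathbb h_x)$ and $(G_{l,Z},G_{l,Z}^{[2]})$ are matched. The odd terms of size $\varepsilon$ are the cubic terms and the linear terms of $n^{-1}H_1$. The spin and Fock versions of $e^{-i\theta N}$ are also matched.

Matching is preserved by adjoints. It is preserved by products because
$$OO'-Q\mathbb O\mathbb O'Q=(O-Q\mathbb OQ)O'+Q\mathbb OQ(O'-Q\mathbb O'Q)-Q\mathbb OQ^\perp\mathbb O'Q .$$
The last term has size $\varepsilon^2$. In the first, $O'$ may be replaced by the even operator $Q\mathbb O'Q$ with an error of size $\varepsilon^2$.

Let $G=G_{l,Z}$ and $\mathbb G=G^{[2]}$. By Lemma 4(4) their exponentials have size 1. Duhamel's formula shows that $[Q,e^{it\mathbb G}]$ has size $\varepsilon$, and that
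$$e^{iG}-Qe^{i\mathbb G}Q=i\int_0^1Qe^{i(1-t)\mathbb G}\big[(G-Q\mathbb GQ)-Q^\perp\mathbb GQ\big]e^{itG}\,dt .$$
The term containing $Q^\perp$ has size $\varepsilon^2$, and the other has size $\varepsilon$. The same holds at all times in $[0,1]$. So we may replace $e^{itG}$ by $Qe^{it\mathbb G}Q$ in the integral, with an error of size $\varepsilon^2$. This shows that the exponentials are matched.

Consequently $W^*h_xW-Q\mathbb W^*\mathbb h_x\mathbb WQ$ is an odd operator of size $\varepsilon$ plus an operator of size $\varepsilon^2$. It therefore satisfies the last two claimed bounds. It satisfies the first by Lemma 4(2) and (4).

Now sum over $x$ and use (1). Add to $e_x$ the compression by $Q$ of the pairing terms with $\alpha$ in cell $x$. Their kernel has Hilbert–Schmidt norm at most $\sqrt{dn}\,\|\mathsf B'\|\le C\varepsilon$, and they change $N$ by $\pm2$. So they satisfy all three bounds as well. ∎

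## 4. Positivity in arbitrary volume

Let $\mathcal L(R,K)$ be the set of operators $O=\sum_xO_x$ with $O_x$ self-adjoint, supported in $B(x,R)$, and $\|O_x\|_{\rm f}\le K$. Let $\mathcal L_0(R,K)$ be the subset where, in addition, $O_x\Omega=0$ for all $x$.

Put $\chi_x=1-|\Omega\rangle\langle\Omega|_{B(x,R)}$, so that $\chi_x\le N_{B(x,R)}$. For $O\in\mathcal L_0(R,K)$ we have $O_x=\chi_xO_x\chi_x$. Therefore
$$\pm O_x\le2KN_{B(x,R)},\qquad\pm O\le2K(2R+1)^\nu N.\tag{2}$$

By Lemma 7, $W^*HW=\text{const}+F+V$, where
$$F=H_{T'}+\sum_x\chi_x(e_x-\langle e_x\rangle)\chi_x,\qquad V=\sum_x\big(|\chi_xe_x\Omega\rangle\langle\Omega|_{B(x,R)}+\text{h.c.}\big).$$
These operators satisfy
$$F\in\mathcal L_0(R,\tilde O(1)),\qquad V\in\mathcal L(R,\tilde O(\varepsilon)),\qquad\langle V\rangle=0,\qquad\Pi_1V\Pi_1=0.\tag{3}$$
Lemma 7, the bound in (1), Cauchy–Schwarz and $\sum_x\chi_x\le(2R+1)^\nu N$ give, for $m=\tilde O(1)$,
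$$|\langle\phi,(F-H_T)\psi\rangle|\le\tilde O(\varepsilon)\|N^{1/2}\phi\|\|N^{1/2}\psi\|\quad\text{if }\psi=\Pi_{\le m}\psi,\tag{4}$$
$$\|\Pi_1(F-H_T)\Pi_1\|=\tilde O(\varepsilon^2).\tag{5}$$
Note that $H_T$ commutes with $N$ and that $H_T\ge\omega_1N$.

We use the following *box partition at scale* $\ell$. Divide each coordinate circle of $\Lambda$ into arcs with lengths in $[\ell,2\ell)$, leaving the circle whole if it is shorter than $2\ell$. The boxes are the products of arcs.

**Lemma 8.** $F\ge c_1N$.

*Proof.* Let $Y$ be a box at a scale $\ell=\tilde O(1)$, to be chosen below. Let $Z$ be its $R$-neighbourhood and $M=|Z|$. Let $\psi$ be a unit vector supported in $Y$.

For a monomial of $H$ within distance $2\rho$ of $Y$, conjugation by $W$ and by $W_Z$ agree. For any other monomial, both conjugates are supported outside $Y$, and so have equal expectations in $\psi$ and $\Omega$. Hence
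$$\langle\psi,(F+V)\psi\rangle=\langle\psi,W_Z^*H_ZW_Z\psi\rangle-\langle W_Z^*H_ZW_Z\rangle .$$
Lemma 4(4) gives $C^{-1}(N_Z+M)\le W_Z^*(N_Z+M)W_Z\le C(N_Z+M)$. Also $|\langle\psi,V\psi\rangle|\le M$. Lemmas 5 and 4(2) therefore yield
$$\langle\psi,F\psi\rangle\ge c_2\langle\psi,N\psi\rangle-CM,$$
with constants independent of $\ell$.

Take $m=\lceil2CM/c_2\rceil$ and split $\psi=\Pi_{\le m}\psi+\Pi_{>m}\psi$. On the second part, the last inequality gives $F\ge c_2N/2$. Estimate the first part and the cross terms by (4). We obtain $\langle\psi,F\psi\rangle\ge c_3\langle\psi,N\psi\rangle$, again with $c_3$ independent of $\ell$.

Let $F^Y$ be the partial expectation of $F$ in the vacuum outside $Y$. We have shown that $F^Y\ge c_3N_Y$. Summing over the boxes of a partition gives $\sum_YF^Y\ge c_3N$.

Write $F=\sum_xF_x\in\mathcal L_0(R,K)$ as in (3). If $B(x,R)$ lies in one box, then $F_x=\sum_YF_x^Y$. Otherwise (2) bounds the difference by $4KN_{B(x,R)}$. Translate the partition uniformly at random. The second case has probability at most $2\nu R/\ell$, so averaging gives
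$$F\ge\big(c_3-8\nu KR(2R+1)^\nu/\ell\big)N.$$
Since $K$ and $R$ are $\tilde O(1)$ and independent of $\ell$, a suitable $\ell=\tilde O(1)$ finishes the proof. ∎

## 5. Removing the perturbation

**Proposition 9.** Given $\nu$ and $a\ge1$, there are $p,\beta_*>0$ with the following property. Let $0<\beta\le\beta_*$ and $K=(\log\frac1\beta)^a$. Suppose
$$F\in\mathcal L_0(K,K),\qquad K^{-1}N\le F\le KN,\qquad V\in\mathcal L(K,\beta).$$
Then $F+V$ is unitarily equivalent to $\text{const}+F+D$, where $\pm D\le\beta(\log\frac1\beta)^pN$.

If also $\langle V\rangle=0$, $\Pi_1V\Pi_1=0$ and $\|N^{-1/2}\Pi_{>1}F\Pi_1\|\le\beta$, then $\|\Pi_1D\Pi_1\|\le\beta^2(\log\frac1\beta)^p$.

In this section constants depend only on $\nu$ and $a$. We first show that an operator annihilating $\Omega$ can be rewritten to do so term by term.

**Lemma 10.** If $R\ge1$, $O\in\mathcal L(R,K)$ and $O\Omega=0$, then $O\in\mathcal L_0(3R,CKR^\nu)$.

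*Proof.* Order the cells. Let $u_{xy}$ be the component of $O_x\Omega$ whose first excited cell is $y$. It vanishes unless $y\in B(x,R)$, and it is supported in $B(y,2R)$. Put
$$t_{xy}=|u_{xy}\rangle\langle\Omega|_{B(y,2R)}+\text{h.c.}$$
Then $\|t_{xy}\|_{\rm f}\le2\|(N+1)^{-1/2}u_{xy}\|\le2K$. Since $O\Omega=0$, we have $\sum_x\langle O_x\rangle=0$ and $\sum_xt_{xy}=0$ for each $y$. The required terms are $O_x-\langle O_x\rangle-\sum_yt_{xy}$. ∎

*Proof of Proposition 9.* **One step.** Suppose that $R\ge K$ and
$$F\in\mathcal L_0(R,2K),\qquad(2K)^{-1}N\le F\le2KN,\qquad V\in\mathcal L(R,\beta).\tag{6}$$
In this step $\beta$ need not be related to $K$. Put $R'=C_1K^2R\log\frac1\beta$ and $\delta=\beta R'^{\,C_2}$, with large constants $C_1,C_2$. We claim that if $\delta\le1$, then $F+V$ is unitarily equivalent to $\text{const}+F+F'+V'$, where
$$F'\in\mathcal L_0(R',\delta),\qquad\pm F'\le\delta N,\qquad V'\in\mathcal L(R',\beta\delta).\tag{7}$$

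Let $u_x=(V_x-\langle V_x\rangle)\Omega$. Then $u_x\perp\Omega$ and $\|N^{-1/2}u_x\|\le\sqrt2\beta$. On $\Omega^\perp$, the operator $\Theta=N^{-1/2}FN^{-1/2}$ has spectrum in $[(2K)^{-1},2K]$. With $m=\lceil4K^2\log\frac1\beta\rceil$, define
$$\zeta_x=\frac1{2K}N^{-1/2}\sum_{l<m}\Big(1-\frac\Theta{2K}\Big)^lN^{-1/2}u_x.$$
Summing the geometric series gives
$$\|N^{1/2}\zeta_x\|\le3K\beta,\qquad\|N^{-1/2}(u_x-F\zeta_x)\|\le\sqrt2\beta^2.$$
Each term of $F$ annihilates $\Omega$, so $F$ enlarges the support of a vector by at most $2R$. Functions of $N$ preserve supports. Hence $\zeta_x$ and $F\zeta_x$ are supported in $B_x=B(x,R_*)$, where $R_*=(2m+1)R$. Set
$$A_x=|\zeta_x\rangle\langle\Omega|_{B_x}-\text{h.c.},\qquad A=\sum_xA_x,\qquad V_{\rm res}=\sum_x\big(|u_x-F\zeta_x\rangle\langle\Omega|_{B_x}+\text{h.c.}\big).$$
Then $V_{\rm res}\in\mathcal L(R_*,3\beta^2)$.

The norm $\|O\|_+=\|(N+1)^{1/2}O(N+1)^{-1/2}\|$ is submultiplicative, and
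$$\|O_1^*OO_2\|_{\rm f}\le\|O_1\|_+\|O\|_{\rm f}\|O_2\|_+.$$
Decomposing by the number of excitations outside $B_x$ gives $\|A_x\|_+\le2\|(N+1)^{1/2}\zeta_x\|\le CK\beta$.

Take a box partition at scale $\lceil R_*\rceil$. For each box $Y$ form the unitary gate $\exp(-\sum_{x\in Y}A_x)$. It is supported in $Y$ and the adjacent boxes. So the gates can be coloured with $5^\nu$ colours, with disjoint supports within each colour. Let $U$ be their product, taken colour by colour.

Let $O$ be supported in $B(x,R)$. Since $U$ has bounded depth, only gates within distance $CR_*$ of $x$ affect $U^*OU$, which is supported in $B(x,CR_*)$. The $\|\cdot\|_+$ norms of their generators sum to at most $\tau=CKR_*^\nu\beta\le1$. Expanding these gates gives
$$\|[A,O]\|_{\rm f}+\|U^*OU-O\|_{\rm f}\le C\tau\|O\|_{\rm f},\qquad\|U^*OU-O-[A,O]\|_{\rm f}\le C\tau^2\|O\|_{\rm f}.$$

Now $U^*(F+V)U=\langle V\rangle+F+F'+V'$, where
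$$F'=V-\langle V\rangle+[A,F]-V_{\rm res},$$
$$V'=V_{\rm res}+(U^*FU-F-[A,F])+(U^*VU-V).$$
The estimates above, applied term by term, give the bound on $V'$ in (7) and show that $F'\in\mathcal L(CR_*,\beta R_*^C)$. Moreover $F'\Omega=0$, since $[A,F]\Omega=-\sum_xF\zeta_x$. Lemma 10 and (2) complete the proof of (7).

**Iteration.** Start with $R_0=K$ and $\beta_0=\beta$. Put
$$R_{j+1}=C_1K^2R_j\log\tfrac1{\beta_j},\qquad\delta_j=\beta_jR_{j+1}^{C_2},\qquad\beta_{j+1}=\beta_j\delta_j.$$
Since $\beta_j\ge\beta^{2^j}$, we have $\log R_{j+1}\le C(j+1)(j+1+\log\log\frac1\beta)$.

For small $\beta_*$, induction gives $\beta_j\le\beta^{(7/4)^j}$. Indeed, this bound implies $R_{j+1}^{C_2}\le\beta_j^{-1/4}$, uniformly in $j$. Hence $\delta_j\le\beta_j^{3/4}$ and $\beta_{j+1}\le\beta_j^{7/4}$. It follows that
$$\delta_0\le\beta(\log\tfrac1\beta)^C,\qquad\delta_1\le\beta^2(\log\tfrac1\beta)^C,\qquad\sum_{j\ge2}\delta_j\le\beta^2.$$
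In particular $\sum_j\delta_j\le(2K)^{-1}$, so (6) persists at every step.

In the given finite volume the remaining perturbation tends to zero. By compactness, a subsequence of the accumulated unitaries converges. This proves the first assertion, with $D$ the sum of all the increments $F'$.

**The one-particle block.** By the bounds on $\delta_j$, only the first increment needs attention. The operators $A$ and $V_{\rm res}$ have no number-conserving part. Under the extra hypotheses, therefore,
$$\Pi_1F'\Pi_1=\Pi_1A\Pi_{>1}F\Pi_1+\text{h.c.}$$
Let $\phi$ be a unit one-particle vector in cell $x$. Then $u=\Pi_{>1}F\phi$ is supported in $B(x,2R_0)$, and $\|N^{-1/2}u\|\le\beta$. Only the lowering part of $A_y$ contributes to $\Pi_1A_yu$. This vector is supported in $B(x,2R_0)$ and vanishes unless $|x-y|\le R_*+2R_0$. Its norm is at most $\sqrt2\|A_y\|_+\beta\le CK\beta^2$.

Thus $\Pi_1F'\Pi_1$ has range $2R_0$, and its blocks between cells have norm at most $CKR_*^\nu\beta^2$. The Schur test finishes the proof. ∎

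## 6. Proof of Theorem 2

By (2)–(4) and Lemma 8, both parts of Proposition 9 apply with $\beta=\varepsilon(\log n)^C$ and a sufficiently large constant $a$. So $H$ is unitarily equivalent to a constant plus $F_\infty=F+D$, where
$$F_\infty\Omega=0,\qquad F_\infty\ge c_4N,\qquad 0<c_4\le c.$$
Hence the ground state is unique, and the eigenvalues of $F_\infty$ are the $E_j-E_0$. The bounds on $D$ show that (4) and (5) also hold for $F_\infty$.

**(b)** Fix a constant integer $m\ge2$ with $c_4m>\max(\Delta+1,2\omega_1)$. Put
$$F^\flat=H_T\Pi_{\le m}+\Pi_{>m}F_\infty\Pi_{>m}\ge c_4N.$$
By (4),
$$(1-\delta)F^\flat\le F_\infty\le(1+\delta)F^\flat,\qquad\delta=\tilde O(\varepsilon).\tag{8}$$
The operators $F^\flat$ and $H_T$ have the same eigenvalues below $c_4m$, with multiplicities. The min–max principle gives the first claim.

Since $T\in\mathcal A$, the operator $H_T$ is regular. The constant in Lemma 4(3) is independent of the volume. So a unit eigenvector of $H_T$ with eigenvalue at most $\Delta+1$ is an approximate eigenvector of $\sum T_{\alpha\beta}a_\alpha^*a_\beta$, with error $O(\varepsilon)$. The spectrum of the latter operator consists of the finite sums of frequencies. This gives the second claim.

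**(a)** Applying min–max on the range of $\Pi_{\le1}$ and using (5) gives $E_j-E_0\le\omega_j+\tilde O(\varepsilon^2)$.

For the lower bound, let $\psi=\Pi_1\psi$ and $\phi=\Pi_{>1}\phi$. For any fixed $t\in(0,1)$, (4) and $F_\infty\ge c_4N$ give
$$2|\langle\phi,F_\infty\psi\rangle|\le t\langle\phi,F_\infty\phi\rangle+\tilde O(\varepsilon^2)\|\psi\|^2.$$
By (8), $\langle\phi,F_\infty\phi\rangle\ge2\omega_1(1-\delta)\|\phi\|^2$. On $\Omega^\perp=\operatorname{ran}\Pi_1\oplus\operatorname{ran}\Pi_{>1}$ we therefore have
$$F_\infty\ge\big(T-\tilde O(\varepsilon^2)\big)\oplus2\omega_1(1-t)(1-\delta).$$
Choose $t$ so that the second summand exceeds $2\omega_1-\eta$ for large $n$. Min–max then gives $E_j-E_0\ge\omega_j-\tilde O(\varepsilon^2)$ whenever $\omega_j\le2\omega_1-\eta$. ∎

## 7. Applications

### Proof of Theorem 1

Rotate so that $m_0=(0,0,1)$ and the restricted Hessian is diagonal. Minimality and (P) give $\nabla P(m_0)=-gm_0$ and $g+\kappa_l>0$.

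On the unit ball put $u=1-m_3$. Then $m_1^2+m_2^2\le2u$ and
$$P(m)-P(m_0)=gu+\tfrac12(\kappa_1m_1^2+\kappa_2m_2^2)+O(u^{3/2}).$$
Together with compactness, this gives a constant $c'>0$ such that
$$P(m)-P(m_0)\ge c'(1-m_3)\quad\text{for }|m|\le1.\tag{9}$$

Take as cells the boxes of a partition of $\mathbb T$ at scale $r$, and put $n=(2r)^\nu$. Expand $P$ about $m_0$ in symmetric multilinear forms $P_s$. Up to a constant,
$$H=\sum_{s\ge1}\sum_{j_1,\dots,j_s}w_{j_1\dots j_s}P_s(\sigma_{j_1}-m_0,\dots,\sigma_{j_s}-m_0),$$
where $w_{j_1\dots j_s}=\sum_i\prod_lw(i-j_l)\le Cn^{1-s}$. Each nonzero term has diameter at most two cells. Let $H_0$ contain the terms with distinct indices. The other terms act on at most $s-1$ spins, so they form $n^{-1}H_1$. Both $H_0$ and $H_1$ are admissible.

Consider a product state with Bloch vectors $m(j)$ and excitation probabilities $p_j$. Then $1-m_3(j)=2p_j$ and $|m(j)-m_0|^2=4p_j$. The expectation of $H_0$ equals
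$$\sum_i\big[P((w*m)(i))-P(m_0)\big]$$
minus the classical terms with a repeated index. Each such term contains some $m(j)-m_0$ twice, so their sum is bounded by $Cn^{-1}\sum_jp_j$. Thus (9) implies (C) for large $r$.

The same computation gives
$$\mathsf q(z)=2g|z|^2+2\kappa_1|w*\operatorname{Re}z|^2+2\kappa_2|w*\operatorname{Im}z|^2+O(|z|^2/n).$$
By Fourier transformation and Weyl's inequality, the frequencies are the $\omega(k)$ up to $O(1/n)$.

The function $t\mapsto2\sqrt{(g+\kappa_1t)(g+\kappa_2t)}$ is concave and Lipschitz on $[0,1]$. Its minimum is therefore attained at an endpoint and equals $\gamma_P$. We have $|\hat w|\le1=\hat w(0)$, and Parseval's identity gives $\min_k|\hat w(k)|^2\le\sum_jw(j)^2\le C/n$. Hence $\omega_1=\gamma_P+O(1/n)$, and Theorem 2(a) gives uniqueness and the gap formula.

Theorem 2(b) puts each excitation energy below $\Delta$ near a sum of frequencies. For the converse, note that the construction in Lemma 6 commutes with translations of $\mathbb T$, so plane waves diagonalise $T$. Let $\phi$ be a normalised state of a bounded number of bosons in plane waves, with energy $\lambda$. The probability of a double occupancy is $\|Q^\perp\phi\|^2\le C/|\mathbb T|\le C\varepsilon^2$. Hence $\|(H_T-\lambda)Q\phi\|\le C\varepsilon$, and $\lambda$ lies within $C\varepsilon$ of the spectrum of $H_T$. Theorem 2(b), with $\Delta+1$ in place of $\Delta$, concludes the proof. ∎

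### Proof of Corollary 3

Realise each spin as the symmetric subspace of a cell of $n=2S$ qubits. On the full qubit space, add to the Hamiltonian
$$\lambda\sum_x\big(n+2-4\mathbf S_x^2/n\big).$$
Each bracket commutes with the Hamiltonian. It vanishes on the symmetric subspace of its cell and is at least 4 on the complement.

Up to a constant, this adds $\lambda\sum_x(1-|m_x|^2)$ to $\mathcal E$. The function $\mathcal E$ is uniformly Lipschitz in each $m_x$. So for $\lambda$ at least some constant $\lambda_*$, the new function is at least $\mathcal E(m^*)+c'\sum_x(1-m_x^*\cdot m_x)$ on the product of unit balls. Separating distinct and repeated indices as above shows that Theorem 2 applies for each fixed $\lambda\ge\lambda_*$.

At $\lambda_*$, the unique ground state spans a one-dimensional representation of the permutations of each cell. For $n\ge3$ qubits this representation must be trivial, so the ground state is symmetric. For $\lambda>\lambda_*$, all nonsymmetric levels therefore lie at least $4(\lambda-\lambda_*)$ above it, while the symmetric levels do not change.

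Up to $O(1/n)$, the form $\mathsf q$ splits into two parts. On vectors constant in each cell it is the spin-wave form of $\mathcal E$, independently of $\lambda$. On vectors with zero mean in each cell, its frequencies are at least $4\lambda-C$. For a large constant $\lambda$, the lowest frequency thus comes from the first part, and the first excited state is symmetric. Theorem 2(a) gives the claim. ∎

## References

1. C. Manai, S. Warzel, *The spectral gap and low-energy spectrum in mean-field quantum spin systems*, Forum Math. Sigma 11 (2023); arXiv:2302.00465.
2. L. Boßmann, S. Petrat, R. Seiringer, *Asymptotic expansion of low-energy excitations for weakly interacting bosons*, Forum Math. Sigma 9 (2021).
3. A. Deleporte, *Low-energy spectrum of Toeplitz operators: the case of wells*, J. Spectr. Theory 9 (2019).
4. J. Dereziński, M. Napiórkowski, *Excitation spectrum of interacting bosons in the mean-field infinite-volume limit*, Ann. Henri Poincaré 15 (2014), 2409–2439.
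5. O. Matte, J. S. Møller, *On the spectrum of semi-classical Witten-Laplacians and Schrödinger operators in large dimension*, J. Funct. Anal. 220 (2005).
6. Z. Jorquera, A. Kolla, S. Wayland, *Classical algorithms for bipartite quantum Max-Cut on dense expanders*, arXiv:2610.03670.
7. D. Kim, T. Kuwahara, *Tunable ground-state entanglement in fully connected quantum systems: from logarithmic to volume-law scaling*, arXiv:2611.26430.
8. D. A. Yarotsky, *Ground states in relatively bounded quantum perturbations of classical lattice systems*, Commun. Math. Phys. 261 (2006); arXiv:math-ph/0412040.
9. M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, *Bogoliubov spectrum of interacting Bose gases*, Comm. Pure Appl. Math. 68 (2015).
10. F. G. S. L. Brandão, A. W. Harrow, *Product-state approximations to quantum ground states*, arXiv:1310.0017.
11. S. Bravyi, M. B. Hastings, S. Michalakis, *Topological quantum order: stability under local perturbations*, J. Math. Phys. 51 (2010).
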